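\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}
\newtheorem*{theoremA}{Theorem~\ref{thm:algo}}
\newtheorem*{theoremB}{Theorem~\ref{thm:minmax}}
\newtheorem*{theoremC}{Theorem~\ref{thm:valuated}}
\newcommand{\C}{\mathcal{C}}

\title{Shortest disjoint non-zero $A$-paths for arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the edges of a graph carry nonnegative lengths and elements of a group $\Gamma$, and let $A$ be a set of vertices.
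We prove that $k$ vertex-disjoint non-zero $A$-paths of minimum total length can be found in deterministic polynomial time, for every group $\Gamma$ and with $k$ part of the input.
Earlier algorithms required either $k=1$ or a two-dimensional projective representation of $\Gamma$.
Using the exchange property of delta-matroids, we show that it suffices to remember one group element on each edge.
This gives a min-max formula and an algorithm whose only subroutine is weighted matching.
In particular, the weighted version of Mader's $\mathcal S$-path problem can be solved without weighted linear matroid parity.
\end{abstract}

\section{Introduction}\label{sec:intro}

We give a polynomial-time algorithm for the weighted problem of packing non-zero paths in group-labelled graphs.
Let $\Gamma$ be a group, not necessarily abelian or finite.
A \emph{$\Gamma$-labelled graph} is a directed graph $G$ with an element $g_e\in\Gamma$ on each edge $e$.
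Paths may traverse edges in both directions.
The \emph{value} of a path is the ordered product in which a forward edge $e$ contributes $g_e$ and a backward edge $e$ contributes $g_e^{-1}$.
For a set $A\subseteq V(G)$ of \emph{terminals}, an \emph{$A$-path} is a path with two distinct ends in $A$ and no inner vertex in $A$.
It is \emph{zero} if its value is the identity, and \emph{non-zero} otherwise.

\begin{tcolorbox}
\textsc{Shortest Disjoint Non-zero $A$-Paths}\\
\textbf{Input:} A $\Gamma$-labelled graph $G$, a set $A\subseteq V(G)$, lengths $\ell:E(G)\to\mathbb Q_{\ge0}$, and an integer $k\ge 1$.\\
\textbf{Problem:} Find $k$ vertex-disjoint non-zero $A$-paths of minimum total length, or report that there are no $k$ such paths.
\end{tcolorbox}

Without lengths, the problem is well understood.
Chudnovsky, Geelen, Gerards, Goddyn, Lohman, and Seymour~\cite{CGGGLS} proved a min-max formula, which extends theorems of Gallai~\cite{Gallai} and Mader~\cite{Mader}.
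Chudnovsky, Cunningham, and Geelen~\cite{CCG} gave a polynomial-time algorithm for all groups.
Pap~\cite{Pap07,Pap08} extended both results to non-returning paths, and Tanigawa and Yamaguchi~\cite{TY} derived them from matroid matching.

With lengths, two cases were known.
For $k=1$, Iwata and Yamaguchi~\cite{IY} gave a strongly polynomial algorithm for all groups, following work of Kobayashi and Toyooka~\cite{KT} on finite abelian groups.
For general $k$, Yamaguchi~\cite{Yam16a,Yam16b} gave a reduction to weighted linear matroid parity, which was solved by Iwata and Kobayashi~\cite{IK}.
This reduction requires an embedding of $\Gamma$ in $\operatorname{PGL}_2(\mathbb F)$ for a field $\mathbb F$.
A finite abelian subgroup of $\operatorname{PGL}_2(\mathbb F)$ is cyclic or elementary abelian, so most groups are excluded.
To our knowledge, the problem was open even for $\Gamma=\mathbb Z_2\times\mathbb Z_4$ and unit lengths.
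(The recent algorithm of Huynh~\cite{Huynh} for paths with prescribed ends and values concerns a fixed number of paths and has no lengths.)

Our first theorem settles the problem for all groups.
We only need to decide whether two products of at most $|V(G)|$ elements of the form $g_e^{\pm1}$ are equal, and we count such a test as one step.

\begin{theorem}\label{thm:algo}
For every group $\Gamma$, \textsc{Shortest Disjoint Non-zero $A$-Paths} is solvable in deterministic polynomial time.
For a graph with $n$ vertices and $m$ edges, it reduces to $O(n^2(m+n^2))$ minimum weight perfect matching problems on graphs of size $O(m+n^2)$.
\end{theorem}

Here are two applications.
For a partition $\mathcal S$ of $A$, an \emph{$\mathcal S$-path} is an $A$-path whose ends lie in different parts.
The only polynomial-time algorithm that we know of for the following problem uses weighted linear matroid parity~\cite{Yam16b,IK}.

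\begin{tcolorbox}
\textsc{Shortest Disjoint $\mathcal S$-Paths}\\
\textbf{Input:} A graph $G$, a partition $\mathcal S$ of a set $A\subseteq V(G)$, lengths $\ell:E(G)\to\mathbb Q_{\ge0}$, and an integer $k\ge1$.\\
\textbf{Problem:} Find $k$ vertex-disjoint $\mathcal S$-paths of minimum total length, if they exist.
\end{tcolorbox}

\begin{corollary}
\textsc{Shortest Disjoint $\mathcal S$-Paths} reduces to polynomially many minimum weight perfect matching problems.
\end{corollary}
\begin{proof}
Let $p(v)=i$ if $v$ is in the $i$-th part of $\mathcal S$, and let $p(v)=0$ if $v\notin A$.
Orient $G$ arbitrarily and give an edge from $u$ to $v$ the element $p(v)-p(u)$ of $\mathbb Z$.
The non-zero $A$-paths are then the $\mathcal S$-paths.
\end{proof}

\begin{corollary}
Given a vertex $s$ of a loopless $\Gamma$-labelled graph with nonnegative lengths, one can find in polynomial time $k$ non-zero cycles through $s$ that are pairwise edge-disjoint, meet only in $s$, and have minimum total length, if such cycles exist.
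\end{corollary}
\begin{proof}
Split $s$ into vertices of degree one and let $A$ be the set of these vertices.
\end{proof}

The algorithm rests on a min-max formula.
For a map $\pi:E(G)\to\Gamma$, call an $A$-path $P$ \emph{$\pi$-flat} if $P$ is zero and, for each edge $e$ of $P$, the subpath from the first vertex of $P$ to the tail of $e$ has value $\pi(e)$.
Thus $\pi$ detects some of the zero paths, and packing paths that are not $\pi$-flat is a relaxation of our problem.
We will see that this relaxation is a single weighted matching problem.
The next theorem says that one such relaxation is exact.
A minimum over the empty set is $\infty$.

\begin{theorem}\label{thm:minmax}
The minimum total length of $k$ vertex-disjoint non-zero $A$-paths equals the maximum, over all $\pi:E(G)\to\Gamma$, of the minimum total length of $k$ vertex-disjoint $A$-paths none of which is $\pi$-flat.
\end{theorem}

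Our attention to exchange properties is motivated by the work of Kim, Lee, and Oum~\cite{KLO} on $\Gamma$-graphic delta-matroids.
They showed that forests whose components have non-zero label sums satisfy the exchange axiom of Bouchet~\cite{Bouchet87} for every abelian group, so that optimization needs no linear representation.
They also showed that if this delta-matroid is even, then it only matters which labels are zero, and the group can be replaced by $\mathbb Z_2$~\cite[Theorem~1.5]{KLO}.
Path packings are even in the same sense, because each path has two ends.
We use the exchange property of matchings to prove Theorem~\ref{thm:minmax}, which resembles their collapse of the group: on each edge, it only matters whether the value of a path equals one special element.
That element is the value of a cheapest unfinished path reaching the edge.
For a single path, a similar role is played by the shortest path tree in~\cite{IY}.

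Our method also shows that the optimal lengths form a valuated delta-matroid in the sense of Dress and Wenzel~\cite{DW}.
For $X\subseteq A$, let $\mu(X)$ be the minimum total length of a family of vertex-disjoint non-zero $A$-paths whose set of ends is $X$.
For $\mathcal S$-paths, the underlying delta-matroid was studied by Wahlstr\"om~\cite{Wahlstrom}.

\begin{theorem}\label{thm:valuated}
If $\mu(X)$ and $\mu(Y)$ are finite and $t\in X\triangle Y$, then there is $s\in (X\triangle Y)-\{t\}$ such that
\[
\mu(X)+\mu(Y)\ge\mu(X\triangle\{s,t\})+\mu(Y\triangle\{s,t\}).
\]
\end{theorem}

Section~\ref{sec:prelim} sets up a model of labellings that contains both group-labelled graphs and their relaxations.
Section~\ref{sec:width2} turns labellings of width two into matching problems.
In Section~\ref{sec:forget}, we prove that all labels but one on each edge can be forgotten.
Section~\ref{sec:algo} gives the algorithm and proves Theorems~\ref{thm:algo} and~\ref{thm:minmax}, and Section~\ref{sec:valuated} proves Theorem~\ref{thm:valuated}.
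The only outside result used in the proofs is Edmonds' matching algorithm.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and may have parallel edges.
Loops lie on no path, so we delete them.
For $w:E(G)\to\mathbb Q$ and $F\subseteq E(G)$, we write $w(F)=\sum_{e\in F}w(e)$.
We call $w$ \emph{generic} if it is positive and distinct edge sets have distinct weights.

\paragraph{Labellings.}
Fix a graph $G$ and a set $A$ of terminals.
A \emph{tag} of an edge $uv$ assigns a label to $u$ and a label to $v$.
Once the ends are ordered, we write a tag as a pair.
A \emph{labelling} $\gamma$ consists of a label $\gamma(t)$ for each terminal $t$ and a set $\gamma(e)$ of tags for each edge $e$, such that distinct tags in $\gamma(e)$ differ at both ends of $e$.
The \emph{width} of $\gamma$ is the maximum of $|\gamma(e)|$, which may be infinite.

A \emph{rooted path} is a path $P=v_0e_1v_1\cdots e_hv_h$ with $h\ge0$, $v_0\in A$, and no inner vertex in $A$.
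Put $c_0=\gamma(v_0)$.
If a tag in $\gamma(e_i)$ has the label $c_{i-1}$ at $v_{i-1}$, then let $c_i$ be its label at $v_i$.
Otherwise let $c_i=\bot$, where $\bot$ is a symbol that is not a label.
The \emph{value} of $P$ is $\gamma(P)=c_h$.
An $A$-path is \emph{zero} if its value is the label of its last vertex, and \emph{non-zero} otherwise.
This does not depend on the direction of the path.
An $A$-path that contains an edge without tags is non-zero.

A $\Gamma$-labelled graph gives a labelling in which every terminal has the identity as its label, and an edge $e$ from $u$ to $v$ has the tags $(a,ag_e)$ for all $a\in\Gamma$.
If the tags of each edge form a permutation of a fixed set, then the non-zero paths are the non-returning paths of Pap~\cite{Pap07}.
We work with arbitrary labellings, so our results hold in his model too.
Our algorithm accesses $\gamma$ only by computing values of paths, extending them across one more edge, and comparing them.

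\paragraph{Relaxations.}
A labelling $\delta$ is a \emph{relaxation} of $\gamma$, written $\delta\subseteq\gamma$, if it has the same terminal labels and $\delta(e)\subseteq\gamma(e)$ for every edge $e$.
In this case
\begin{equation}\label{eq:relax}
\delta(P)\in\{\gamma(P),\bot\}\quad\text{for every rooted path $P$.}
\end{equation}
Hence an $A$-path that is non-zero for $\gamma$ is non-zero for $\delta$.
We write $\mu_\gamma$ for the function $\mu$ of Section~\ref{sec:intro} defined by $\gamma$, so that $\mu_\delta\le\mu_\gamma$.

\paragraph{Packings.}
A rooted path is \emph{loose} if its first vertex is its only terminal.
Its last vertex is its \emph{tip}.
A single terminal is a loose path.
For a vertex $x$, an \emph{$x$-packing} of $\gamma$ is a family of vertex-disjoint paths covering $A$, one of which is a loose path with tip $x$ while the others are non-zero $A$-paths.
The edge set of such a family determines both the family and $x$, so we identify a packing with its edge set.
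For a packing $C$, we write $\gamma(C)$ for the value of its loose path.

We call $\gamma$ \emph{packable} if it has an $x$-packing for every vertex $x$.
Every packing of $\gamma$ is a packing of each relaxation of $\gamma$, so relaxations of a packable labelling are packable.
If $\gamma$ is packable and $w$ is generic, then for each $x$ there is a unique $x$-packing $C_x$ of minimum weight.
We call $\C=(C_x)_{x\in V(G)}$ the \emph{optimal family} of $\gamma$.
The \emph{lighter end} of an edge $uv$ is the end $v$ with $w(C_v)<w(C_u)$.

\begin{lemma}\label{lem:lighter}
If $v$ is the lighter end of an edge $e=uv$, then $e\notin C_v$.
Consequently, neither the lighter end $v$ of $e$ nor $C_v$ depends on the tags of $e$.
\end{lemma}
\begin{proof}
If $e\in C_v$, then $e$ is the last edge of the loose path, and $C_v-\{e\}$ is a $u$-packing of smaller weight.
This is impossible.
So $C_v$ is the lightest among all $u$-packings and $v$-packings that avoid $e$, and this description does not involve the tags of $e$.
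\end{proof}

\paragraph{Matchings.}
Edmonds~\cite{Edmonds} proved that a minimum weight perfect matching can be found in polynomial time.
We also need the exchange property of the matching delta-matroid; see Bouchet~\cite{Bouchet89}.

\begin{lemma}\label{lem:exchange}
Let $H$ be a graph with edge weights $w$, let $N$ and $N'$ be perfect matchings of $H-S$ and $H-S'$, and let $p\in S\triangle S'$.
Then there are $q\in(S\triangle S')-\{p\}$ and perfect matchings $N_1$ of $H-(S\triangle\{p,q\})$ and $N_2$ of $H-(S'\triangle\{p,q\})$ such that $w(N_1)+w(N_2)=w(N)+w(N')$.
\end{lemma}
\begin{proof}
The component of $N\triangle N'$ containing $p$ is a path $W$, and its other end $q$ is in $S\triangle S'$.
Take $N_1=N\triangle E(W)$ and $N_2=N'\triangle E(W)$.
\end{proof}

\section{Matchings from labellings of width two}\label{sec:width2}

In this section, $\gamma$ is a labelling of width at most two and $w:E(G)\to\mathbb Q_{\ge0}$.
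We encode packings as perfect matchings.
The construction combines Gallai's doubling method~\cite{Gallai} with a standard gadget for paths with forbidden transitions; see Szeider~\cite{Szeider}.

By adding tags whose labels occur nowhere else, we may assume that every edge has exactly two tags.
This changes the value of no path.
Let $*$ be a new label.
For a vertex $v$, let $\Omega_v$ consist of $*$, the labels at $v$ of the tags of the edges incident with $v$, and $\gamma(v)$ if $v\in A$.
We define a graph $H(\gamma)$, whose vertices we call \emph{nodes}, in three steps.
\begin{enumerate}[label=(H\arabic*)]
\item For each vertex $v$, take two adjacent nodes $v^1$ and $v^2$.
For each $c\in\Omega_v$, take a node $(v,c)$, called a \emph{port at $v$}, and a node $[v,c]$ adjacent to $(v,c)$, $v^1$, and $v^2$.
All these edges have weight $0$.
\item For each edge $e=uv$ with tags $(a_1,b_1)$ and $(a_2,b_2)$, add the edges $(u,a_1)(v,b_2)$ and $(u,a_2)(v,b_1)$, each of weight $w(e)$.
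These are the \emph{copies} of $e$.
\item\label{item:H3} Delete the port $(t,\gamma(t))$ for each terminal $t$.
\end{enumerate}

Let $S$ be a set of ports of $H(\gamma)$, and let $R$ be a set of pairwise disjoint copies in $H(\gamma)-S$.
Call a port \emph{busy} if it was deleted in~\ref{item:H3}, belongs to $S$, or is covered by $R$.
In a perfect matching of $H(\gamma)-S$ whose set of copies is $R$, the node $[v,c]$ must be matched to $v^1$ or $v^2$ exactly when $(v,c)$ is busy.
Therefore
\begin{equation}\label{eq:busy}
\text{such a perfect matching exists if and only if every vertex has $0$ or $2$ busy ports.}
\end{equation}

A \emph{lift} of a rooted path $v_0e_1\cdots e_hv_h$ is a choice of one copy of each $e_i$, in the graph before step~\ref{item:H3}, such that the chosen copies are pairwise disjoint and avoid $(v_0,\gamma(v_0))$.
Its \emph{exit} is the label of the port that it covers at $v_h$.
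If $h=0$, then the exit is $\gamma(v_0)$.

\begin{lemma}\label{lem:lift}
Let $P$ be a rooted path and $c$ be a label.
Then $P$ has a lift whose exit is not $c$ if and only if $\gamma(P)\ne c$.
\end{lemma}
\begin{proof}
Let $Z(P)$ be the set of exits of lifts of $P$.
We show by induction that $Z(P)=\{\gamma(P)\}$ if $\gamma(P)\ne\bot$, and that $|Z(P)|=2$ otherwise.
This is clear if $P$ has no edge.
Suppose that $P$ is obtained from $P'$ by appending an edge $uv$ with tags $(a_1,b_1)$ and $(a_2,b_2)$.
The copy that covers $(u,a_i)$ extends some lift of $P'$ if and only if $Z(P')\ne\{a_i\}$.
If $\gamma(P')=a_1$, then only $(u,a_2)(v,b_1)$ can be used, and $Z(P)=\{b_1\}=\{\gamma(P)\}$.
The case $\gamma(P')=a_2$ is symmetric.
In all other cases, $\gamma(P)=\bot$ and both copies can be used, so $Z(P)=\{b_1,b_2\}$.
\end{proof}

A \emph{path system} is a family of vertex-disjoint paths covering $A$, each of which is loose or a non-zero $A$-path.

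\begin{lemma}\label{lem:encode}
The following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{item:to} Let a path system with edge set $F$ have loose paths $P_1,\dots,P_r$ with tips $x_1,\dots,x_r$, and let $c_i\in\Omega_{x_i}$ satisfy $c_i\ne\gamma(P_i)$.
Then $H(\gamma)-\{(x_i,c_i):1\le i\le r\}$ has a perfect matching of weight $w(F)$ that uses only copies of edges in $F$.
\item\label{item:from} Let $S$ be a set of ports of $H(\gamma)$ at distinct vertices, at most one of which is not a terminal.
From a perfect matching $N$ of $H(\gamma)-S$, one obtains in polynomial time a path system of weight at most $w(N)$ whose tips are exactly these vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
For~\ref{item:to}, use Lemma~\ref{lem:lift} to lift each $P_i$ with an exit other than $c_i$, and each $A$-path with an exit other than the label of its last vertex.
Each vertex of the system then has two busy ports and every other vertex has none, so~\eqref{eq:busy} applies.

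For~\ref{item:from}, consider the multigraph on $V(G)$ having an edge $e$ for each copy of $e$ in $N$.
By~\eqref{eq:busy}, a terminal has degree $0$ if it has a port in $S$, and degree $1$ otherwise.
A non-terminal has degree $1$ if it has a port in $S$, and degree $0$ or $2$ otherwise.
Discard all cycles and all isolated non-terminals.
Since at most one non-terminal has degree $1$, what remains consists of $A$-paths and of loose paths with the required tips.
The copies in $N$ give a lift of each $A$-path whose exit is not the label of its last vertex.
By Lemma~\ref{lem:lift}, these $A$-paths are non-zero.
\end{proof}

No path has the value $*$, so we obtain the following.

\begin{proposition}\label{prop:matching}
If $\gamma$ has width at most two, then a minimum weight $x$-packing can be read off from a minimum weight perfect matching of $H(\gamma)-(x,*)$.
\end{proposition}

\section{Forgetting labels}\label{sec:forget}

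Throughout this section, $w$ is generic.
The next lemma is the main step.
It says that only one tag of an edge can destroy a member of the optimal family.

\begin{lemma}\label{lem:key}
Let $\delta$ be a packable labelling of width at most two with optimal family $\C$.
Let $e=uv$ be an edge with $|\delta(e)|\le1$ and lighter end $v$.
Let $\delta^+$ be a labelling obtained from $\delta$ by adding a tag $(a,b)$ to $e$, where $a$ is the label at $u$ and $b$ is the label at $v$.
If $\delta(C_v)\ne b$, then $\delta^+$ is packable and its optimal family is $\C$.
\end{lemma}
\begin{proof}
Every packing of $\delta^+$ is a packing of $\delta$.
So it suffices to show that each $C_x$ is a packing of $\delta^+$.
Suppose that some $C_x$ is not.
Then $e$ lies on an $A$-path of $C_x$, and deleting $e$ splits this path into a loose path with tip $u$ and value $a$ and a loose path with tip $v$ and value $b$.
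In particular, $u$, $v$, and $x$ are distinct.

Let $H=H(\delta^+)$, and let $(a_0,b_0)$ be the second tag of $e$ in the construction of $H$.
Then $a_0\ne a$.
Let $H^-$ be obtained from $H$ by deleting the copies of $e$.
Consider the four distinct ports
\[
p_u=(u,a_0),\qquad p_v=(v,*),\qquad p_x=(x,*),\qquad p=(v,b).
\]
We apply Lemma~\ref{lem:encode}\ref{item:to} twice.
From $C_x-\{e\}$, we obtain a perfect matching of $H^--\{p_u,p_v,p_x\}$ of weight $w(C_x)-w(e)$.
Since $e\notin C_v$ by Lemma~\ref{lem:lighter} and $\delta(C_v)\ne b$, we obtain from $C_v$ a perfect matching of $H^--p$ of weight $w(C_v)$.
By Lemma~\ref{lem:exchange}, there are $q\in\{p_u,p_v,p_x\}$, a perfect matching $N_1$ of $H^--(\{p,p_u,p_v,p_x\}-\{q\})$, and a perfect matching $N_2$ of $H^--q$ with
\begin{equation}\label{eq:sum}
w(N_1)+w(N_2)=w(C_x)-w(e)+w(C_v).
\end{equation}
By Lemma~\ref{lem:encode}\ref{item:from} and because $v$ is the lighter end,
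\begin{equation}\label{eq:lower}
\text{every perfect matching of $H^--p_u$ or of $H^--p_v$ has weight at least $w(C_v)$.}
\end{equation}
In each of the following cases, we find a perfect matching of $H-p_x$ of weight at most $w(C_x)$.

\begin{case}
$q=p_v$.
\end{case}
By~\eqref{eq:sum} and~\eqref{eq:lower}, we have $w(N_1)\le w(C_x)-w(e)$.
The nodes missed by $N_1$ are $p_u$, $p$, and $p_x$.
The nodes $p_u=(u,a_0)$ and $p=(v,b)$ are joined in $H$ by a copy of $e$.
Adding this copy to $N_1$ gives the required matching.

\begin{case}
$q\ne p_v$.
\end{case}
Now $N_1$ misses both $p=(v,b)$ and $p_v=(v,*)$, so it matches $[v,b]$ and $[v,*]$ to $v^1$ and $v^2$.
Replace these two edges by $v^1v^2$, $(v,b)[v,b]$, and $(v,*)[v,*]$.
The resulting matching $N_1'$ has the same weight as $N_1$.
One of $N_1'$ and $N_2$ is a perfect matching of $H^--p_u$, and the other is a perfect matching of $H^--p_x$.
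By~\eqref{eq:sum} and~\eqref{eq:lower}, the latter has weight at most $w(C_x)-w(e)$, as required.

\medskip
By Lemma~\ref{lem:encode}\ref{item:from}, the labelling $\delta^+$ has an $x$-packing of weight at most $w(C_x)$.
This is also an $x$-packing of $\delta$.
Since $w$ is generic, it equals $C_x$, a contradiction.
\end{proof}

Now let $\gamma$ be a packable labelling of arbitrary width, and let $\C$ be the optimal family of $\gamma$ or of a relaxation of $\gamma$.
For an end $v$ of an edge $e$, let $\tau_\C(e,v)$ be the set of tags in $\gamma(e)$ whose label at $v$ is $\gamma(C_v)$.
This set has at most one element.
The \emph{core} of $\C$ is the relaxation of $\gamma$ in which each edge $e$ has the tags $\tau_\C(e,v)$, where $v$ is its lighter end with respect to $\C$.
The core has width at most one.

\begin{theorem}\label{thm:core}
Let $\gamma$ be a packable labelling, $w$ be generic, and $\C$ be the optimal family of $\gamma$.
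Then $\C$ is also the optimal family of its core.
\end{theorem}
\begin{proof}
Let $\delta$ be a relaxation of $\gamma$ of width at most one, with optimal family $\mathcal D=(D_x)$.
Call an edge \emph{correct} if it has the same tags in $\delta$ as in the core of $\mathcal D$.
Choose $\delta$ so that $\sum_xw(D_x)$ is maximum and, subject to this, the number of correct edges is maximum.
This is possible because both quantities take finitely many values.

\begin{claim}\label{claim:correct}
Every edge is correct.
\end{claim}
\begin{proof}
Suppose that $e$ is not correct, and let $v$ be its lighter end.
Let $\delta_0$ be obtained from $\delta$ by removing the tag of $e$, if there is one.

We first show that $\mathcal D$ is the optimal family of $\delta_0$.
We may assume that $\delta(e)$ consists of one tag, with label $b$ at $v$.
Since $e$ is not correct, $b\ne\gamma(D_v)$, and so $b\ne\delta_0(D_v)$ by~\eqref{eq:relax}.
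By Lemma~\ref{lem:lighter}, the vertex $v$ is also the lighter end of $e$ for $\delta_0$, and $D_v$ is the lightest $v$-packing of $\delta_0$.
Thus Lemma~\ref{lem:key} applies to $\delta_0$ and shows that $\delta_0$ and $\delta$ have the same optimal family.

Let $\delta_1$ be obtained from $\delta_0$ by giving $e$ the tags $\tau_{\mathcal D}(e,v)$.
Every $x$-packing of $\delta_1$ is an $x$-packing of $\delta_0$ and so has weight at least $w(D_x)$.
By the maximality of $\sum_xw(D_x)$ and the genericity of $w$, the optimal family of $\delta_1$ is $\mathcal D$.
But $\delta_1$ has more correct edges than $\delta$, a contradiction.
\end{proof}

\begin{claim}\label{claim:valid}
Every $D_x$ is a packing of $\gamma$.
\end{claim}
\begin{proof}
Suppose that $D_x$ contains an $A$-path $Q$ that is zero for $\gamma$.
The computation of $\gamma(Q)$ uses one tag of each edge of $Q$.
Add to $\delta$, one at a time, those of these tags that it does not already have.
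Each edge receives at most one new tag, so the width never exceeds two.

We show by induction that the optimal family remains $\mathcal D$.
Suppose that the next tag belongs to an edge $e$ with lighter end $v$, and that its label at $v$ is $b$.
By Claim~\ref{claim:correct}, this tag is not in $\tau_{\mathcal D}(e,v)$, so $b\ne\gamma(D_v)$.
By~\eqref{eq:relax}, the value of $D_v$ in the current labelling is not $b$ either.
Hence Lemma~\ref{lem:key} applies.

In the final labelling, $Q$ is zero and $D_x$ is still a packing, a contradiction.
\end{proof}

Every packing of $\gamma$ is a packing of $\delta$, so Claim~\ref{claim:valid} gives $\mathcal D=\C$.
By Claim~\ref{claim:correct}, $\delta$ is the core of $\C$.
\end{proof}

The core depends on $w$ through the choice of the lighter ends.
For the algorithm, it is convenient to remove this dependence.
The \emph{skeleton} of $\C$ is the relaxation of $\gamma$ in which each edge $e=uv$ has the tags $\tau_\C(e,u)\cup\tau_\C(e,v)$.
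It has width at most two and lies between the core and $\gamma$.
Theorem~\ref{thm:core} therefore implies the following.

\begin{corollary}\label{cor:skeleton}
If $\C$ is the optimal family of $\gamma$ for a generic weight function, then $\C$ is the optimal family of its skeleton for the same weight function.
\end{corollary}

\section{Shortest disjoint non-zero $A$-paths}\label{sec:algo}

Corollary~\ref{cor:skeleton} certifies an optimal family once we have it.
To find the family, we insert the edges one at a time.
Algorithm~\ref{alg:insert} performs one insertion.
In effect, it lowers the weight of the new edge from infinity to its true value and updates the skeleton whenever the optimal family changes.

\begin{algorithm}
\caption{Inserting an edge $e$}\label{alg:insert}
\begin{algorithmic}[1]
\Function{Insert}{$G,\gamma,w,\C$}\Comment{$\C$ is the optimal family of $\gamma$ on $G\setminus e$}
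\Loop
\State $\delta\gets$ the skeleton of $\C$ in $G$
\State Compute the optimal family $(D_x)$ of $\delta$ for $w$\Comment{Proposition~\ref{prop:matching}}
\State $g\gets\max_x\,(w(C_x)-w(D_x))$
\If{$g=0$} \Return $\C$ \EndIf
\ForAll{$x$ with $w(C_x)-w(D_x)=g$}
\If{$D_x$ is a packing of $\gamma$} $C_x\gets D_x$ \EndIf
\EndFor
\EndLoop
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:insert}
Let $w$ be generic and integral, and suppose that the restriction of $\gamma$ to $G\setminus e$ is packable.
Then Algorithm~\ref{alg:insert} returns the optimal family of $\gamma$ on $G$ after at most $|V(G)|+1$ iterations.
\end{lemma}
\begin{proof}
Each $C_x$ is always a packing of $\gamma$, and hence of $\delta$.
Thus $g\ge0$.
If $g=0$, then $\C$ is optimal for the relaxation $\delta$ and therefore for $\gamma$.

For $s\in\{\frac12,\frac32,\frac52,\dots\}$, let $w_s$ be obtained from $w$ by adding $s$ to the weight of $e$.
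Since $w$ is generic and integral, $w_s$ is generic.
We show that at the start of each iteration, $\C$ is the optimal family of $\gamma$ for some $w_s$.
In the first iteration, this holds for all large $s$.

Consider an iteration that starts with the optimal family $\C$ for $w_s$ and has $g>0$.
Let $y$ be a vertex with $w(C_y)-w(D_y)=g$.
By Corollary~\ref{cor:skeleton}, $w_s(D_y)>w_s(C_y)$.
Hence $e\in D_y-C_y$ and $g<s$.
Put $s'=g-\frac12$, so that $0<s'<s$.
For every vertex $x$ with $w(C_x)-w(D_x)=g$, we have
\begin{equation}\label{eq:beat}
w_{s'}(D_x)\le w(D_x)+s'=w(C_x)-\tfrac12<w_{s'}(C_x).
\end{equation}

Let $\C'=(C'_x)$ be the optimal family of $\gamma$ for $w_{s'}$.
If the iteration replaces $C_x$, then $C'_x\ne C_x$ by~\eqref{eq:beat}.
Conversely, suppose that $C'_x\ne C_x$.
Then $C'_x$ is lighter than $C_x$ for $w_{s'}$ and heavier for $w_s$, so $e\in C'_x-C_x$.
It follows that $w(C'_x)+g-\frac12<w(C_x)$, and by integrality
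\[
w(C'_x)\le w(C_x)-g\le w(D_x).
\]
Since $C'_x$ is an $x$-packing of $\delta$, equality holds throughout and $C'_x=D_x$.
So the iteration replaces $C_x$ by $C'_x$.
We have shown that the iteration ends with the family $\C'$.

If $\C'=\C$, then Corollary~\ref{cor:skeleton} says that $\C$ is the optimal family of $\delta$ for $w_{s'}$, contrary to~\eqref{eq:beat} for $x=y$.
So some $C_x$ is replaced.
Each replacement turns a packing without $e$ into a packing with $e$, and this happens at most once for each $x$.
\end{proof}

We now remove the assumptions that the labelling is packable and the weights are generic.

\begin{proposition}\label{prop:main}
Let $\gamma$ be a labelling of a graph $G$ with $n$ vertices and $m$ edges, let $\ell:E(G)\to\mathbb Q_{\ge0}$, and let $T\subseteq A$ have odd size.
In polynomial time, using $O(n^2(m+n))$ minimum weight perfect matchings in graphs of size $O(m+n)$, one can compute
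\begin{enumerate}[label=\rm(\roman*)]
\item the number $\mu_\gamma(T\triangle\{t\})$ for each $t\in A$, with an optimal family of paths if it is finite, and
\item\label{item:relaxation} a relaxation $\delta\subseteq\gamma$ of width at most one with $\mu_\delta(T\triangle\{t\})=\mu_\gamma(T\triangle\{t\})$ for all $t\in A$.
\end{enumerate}
\end{proposition}
\begin{proof}
By scaling, we may assume that $\ell$ is integral.
Let $B=1+\ell(E(G))$.
We extend $G$ to a graph $G'$ in two steps.
New edges have no tags, and new terminals have arbitrary labels.

First, for each $t\in A-T$, add a new terminal $\hat t$ and an edge $t\hat t$ of length $0$.
For $t\in T$, put $\hat t=t$.
The new terminal set $A'$ has odd size.
Second, fix $r\in A'$, and add \emph{auxiliary} edges of length $B$ forming a perfect matching on $A'-\{r\}$ and a star from $r$ to all other vertices.

The $\hat t$-packings of $G'$ without auxiliary edges correspond to the families of vertex-disjoint non-zero $A$-paths in $G$ with set of ends $T\triangle\{t\}$, and the correspondence preserves length.
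Hence $\mu_\gamma(T\triangle\{t\})$ is the minimum length of a $\hat t$-packing if this minimum is less than $B$, and is $\infty$ otherwise.
The same is true for every relaxation of $\gamma$.

Let $e_1,\dots,e_{m'}$ be the edges of $G'$ and put $w(e_i)=2^{m'}\ell(e_i)+2^{i-1}$.
Then $w$ is generic and integral, and a packing of minimum weight has minimum length.

In the spanning subgraph formed by the auxiliary edges, each vertex $x$ has exactly one $x$-packing.
For $x=r$, it is the auxiliary matching.
For $x\notin A'$, it is this matching together with $rx$.
For $x\in A'-\{r\}$, it is obtained from the matching by replacing its edge $xx'$ with $rx'$.
So we know the optimal family of this subgraph.
Insert the other $O(m+n)$ edges by Lemma~\ref{lem:insert}.
Each insertion has $O(n)$ iterations, and each iteration solves $O(n)$ matching problems.
This gives the optimal family of $G'$ and proves (i).
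By Theorem~\ref{thm:core}, the restriction of its core to $G$ satisfies~\ref{item:relaxation}.
\end{proof}

\begin{theoremA}
For every group $\Gamma$, \textsc{Shortest Disjoint Non-zero $A$-Paths} is solvable in deterministic polynomial time.
For a graph with $n$ vertices and $m$ edges, it reduces to $O(n^2(m+n^2))$ minimum weight perfect matching problems on graphs of size $O(m+n^2)$.
\end{theoremA}
\begin{proof}
We may assume that $2k\le|A|$.
Add $|A|-2k$ new terminals, and join each of them to every vertex of $A$ by an edge of length $0$ without tags.
Add one more terminal $z$, which is isolated.
The set $T$ of all terminals has odd size.

In a family of vertex-disjoint paths with set of ends $T-\{z\}$, each new terminal other than $z$ is joined to $A$ by a single edge, and the other paths are $k$ $A$-paths of $G$.
Conversely, any $k$ vertex-disjoint $A$-paths of $G$ extend in this way at no cost.
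So the optimum is $\mu_\gamma(T\triangle\{z\})$, and we apply Proposition~\ref{prop:main}.
Every label that is compared is the value of a path extended by at most one edge, and hence is a product of at most $n$ elements $g_e^{\pm1}$.
\end{proof}

\begin{theoremB}
The minimum total length of $k$ vertex-disjoint non-zero $A$-paths equals the maximum, over all $\pi:E(G)\to\Gamma$, of the minimum total length of $k$ vertex-disjoint $A$-paths none of which is $\pi$-flat.
\end{theoremB}
\begin{proof}
A non-zero path is never $\pi$-flat, so the maximum is at most the minimum.
For the converse, let $\delta$ be the relaxation given by Proposition~\ref{prop:main}\ref{item:relaxation} in the previous proof.
The minimum total length of $k$ vertex-disjoint non-zero $A$-paths is the same for $\delta$ as for $\gamma$.
If an edge $e$ of $G$ has a tag in $\delta$, then let $\pi(e)$ be its label at the tail of $e$.
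Otherwise choose $\pi(e)$ arbitrarily.
Every $A$-path that is zero for $\delta$ is $\pi$-flat.
Hence $k$ vertex-disjoint $A$-paths that are not $\pi$-flat are non-zero for $\delta$, and their total length is at least that minimum.
\end{proof}

The $\pi$-flat paths are the zero paths of a labelling of width one.
So for fixed $\pi$, the inner minimum in Theorem~\ref{thm:minmax} is one matching problem, by Proposition~\ref{prop:matching} and the construction in the proof of Theorem~\ref{thm:algo}.

The unweighted formula of~\cite{CGGGLS} chooses one group element for each vertex.
This would not be enough in Theorem~\ref{thm:minmax}.
Let $\Gamma=\mathbb Z_2$, $A=\{t_1,t_2,t_3,t_4\}$, and $k=2$.
Join $t_1,\dots,t_4$ to a vertex $v$ by edges of length $0$ with elements $0,0,1,1$, and add edges $t_1t_2$ and $t_3t_4$ of length $1$ with element $1$.
The optimum is $2$.
The zero paths $t_1vt_2$ and $t_3vt_4$ have different values at $v$, and a relaxation that misses either of them has optimum at most $1$.

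\section{Valuated delta-matroids from path packings}\label{sec:valuated}

For labellings of width two, the exchange inequality is inherited from matchings.
Proposition~\ref{prop:main} transfers it to all labellings.

\begin{theoremC}
If $\mu(X)$ and $\mu(Y)$ are finite and $t\in X\triangle Y$, then there is $s\in (X\triangle Y)-\{t\}$ such that
\[
\mu(X)+\mu(Y)\ge\mu(X\triangle\{s,t\})+\mu(Y\triangle\{s,t\}).
\]
\end{theoremC}
\begin{proof}
The sets $T_1=X\triangle\{t\}$ and $T_2=Y\triangle\{t\}$ have odd size.
Let $\delta_1$ and $\delta_2$ be the relaxations that Proposition~\ref{prop:main}\ref{item:relaxation} gives for $T_1$ and $T_2$.
Let $\delta$ have the tags $\delta_1(e)\cup\delta_2(e)$ on each edge $e$.
Then $\delta$ has width at most two and $\delta_i\subseteq\delta\subseteq\gamma$.
Hence $\mu_\delta$ and $\mu=\mu_\gamma$ agree on $T_i\triangle\{s\}$ for all $s\in A$ and $i\in\{1,2\}$.
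All four sets in the desired inequality have this form, so it suffices to prove the inequality for $\mu_\delta$.

Construct $H(\delta)$ with the weights $\ell$.
For $Z\subseteq A$, let $S_Z=\{(a,*):a\in A-Z\}$.
By Lemma~\ref{lem:encode}, $\mu_\delta(Z)$ is the minimum weight of a perfect matching of $H(\delta)-S_Z$.
Now apply Lemma~\ref{lem:exchange} to optimal matchings for $S_X$ and $S_Y$, with $p=(t,*)$.
\end{proof}

\end{document}
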